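\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ddc}{dd^c}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ofs}{\omega_{\mathrm{FS}}}

\title[Collapsing Hermitian metrics]{Collapsing Hermitian metrics, singular fibers and the continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove global potential and distance estimates for Hermitian metrics that collapse along a holomorphic fibration over a compact K\"ahler manifold. The total space and the fibers need not be K\"ahler, and the singular fibers are arbitrary. This bounds the diameter along the continuity equation and the Chern-Ricci flow whenever the canonical bundle is semi-ample and the fibration it defines has smooth base. In Kodaira dimension one, we show that the solution of the continuity equation converges in the Gromov-Hausdorff topology to the base curve, for every initial Hermitian metric.
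\end{abstract}

\section{Introduction}

Let $(M,\omega_0)$ be a compact connected Hermitian manifold with $\dim_{\CC}M=n$. We write $\ddc=\sqrt{-1}\partial\overline{\partial}$, and $\Ric(\omega)=-\ddc\log\omega^n$ for the Chern-Ricci form. The \emph{normalized continuity equation} is
\begin{equation}\label{ce}
(1+s)\omega(s)=\omega_0-s\Ric(\omega(s)),\qquad s\ge0.
\end{equation}
In the K\"ahler case it is due to La Nave-Tian \cite{LT} (see also \cite{R}). Sherman-Weinkove \cite{SW} extended it to Hermitian metrics, and their existence theorem gives a solution for all $s$ when $K_M$ is nef. They also proved that if $M$ is an elliptic bundle over a curve of genus at least two and $\omega_0$ is Gauduchon, then $(M,\omega(s))$ collapses to the base.

A minimal model will in general have fibers of higher dimension, some of them singular. For K\"ahler metrics the global geometry of (\ref{ce}) is then controlled by work of Zhang-Zhang \cite{ZZ}, Fu-Guo-Song \cite{FGS} and Guo-Phong-Song-Sturm \cite{GPSS}, among others. These arguments use a lower bound for the Riemannian Ricci curvature, or integration by parts. Neither is available for Hermitian metrics, where even $\int_M(\omega_0+\ddc\varphi)^n$ can be unbounded \cite{XZ}. The Hermitian results on long time Gromov-Hausdorff limits that we know of concern non-collapsing solutions, as in the recent work of Sun \cite{Su1,Su2}, or manifolds with a locally homogeneous model, as in \cite{TWY,SW}.

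Our first result is an estimate across the singular fibers. Let $\pi:M\to Y$ be a surjective holomorphic map with connected fibers onto a compact K\"ahler manifold $(Y,\omega_Y)$ of dimension $k$, where $0<k<n$. Put
$$m=n-k,\qquad \theta_\ve=\pi^*\omega_Y+\ve\omega_0,$$
and let $d_0,d_Y,d_\omega$ be the distance functions of $\omega_0,\omega_Y,\omega$.

\begin{theorem}\label{main}
Given $A>0$ there are positive constants $C,\alpha,\ve_0$ with the following property. Let $0<\ve\le\ve_0$ and let $\omega$ be a smooth Hermitian metric with
\begin{equation}\label{hyp}
\omega=\theta_\ve+\ddc\varphi,\qquad \omega^n\le A\ve^m\omega_0^n.
\end{equation}
Then for all $x,x'\in M$,
\begin{enumerate}
\item[(i)] $|\varphi(x)-\varphi(x')|\le C\big(d_Y(\pi(x),\pi(x'))^\alpha+\ve|\log\ve|^4\big)$.
\item[(ii)] $d_\omega(x,x')\le C\big(d_0(x,x')^{\alpha/2}+\ve^{1/2}|\log\ve|^6\big)$.
\end{enumerate}
Moreover, every sequence of such metrics with $\ve\to0$ has a subsequence whose distance functions converge uniformly to the pull-back of a continuous pseudo-distance on $Y$.
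\end{theorem}

If $K_M$ is semi-ample, a power of it defines a map $\pi:M\to Y$ with connected fibers onto a normal projective variety, the \emph{canonical model}.

\begin{corollary}\label{cor}
Suppose that $K_M$ is semi-ample and that the canonical model $Y$ is smooth, with $0<\dim Y<n$. For any $\omega_0$, the solutions of (\ref{ce}) and of the normalized Chern-Ricci flow $\partial_t\omega=-\Ric(\omega)-\omega$ have bounded diameter as the parameter tends to infinity. The diameters in $M$ of all fibers tend to zero uniformly, and every sequence of parameters tending to infinity has a subsequence along which the metrics converge in the Gromov-Hausdorff topology to a quotient of $Y$.
\end{corollary}

A few comments are in order.

\medskip
\noindent
1) The singular fibers may be reducible, non-reduced, or of dimension greater than $m$. Nothing is assumed about the torsion of $\omega_0$.

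\medskip
\noindent
2) Theorem \ref{main} also applies to the Chern-Ricci flat metrics $\theta_\ve+\ddc\varphi$ of \cite{TW1} when $c_1^{\mathrm{BC}}(M)=0$. Indeed (\ref{hyp}) follows by evaluating at a maximum of $\varphi$.

\medskip
\noindent
3) We do not treat singular canonical models, and for $k\ge2$ we do not identify the limit or prove that it is unique.

\medskip

In Kodaira dimension one the base is automatically smooth and we can describe the limit. Choose a K\"ahler form $\omega_Y$ and a volume form $\Omega$ on $M$ with $\ddc\log\Omega=\pi^*\omega_Y$. Let $\Sigma\subset Y$ be the finite set of critical values. By Tosatti-Weinkove \cite{TW1}, applied on each fiber, and the implicit function theorem, there is a smooth function $\rho$ on $\pi^{-1}(Y\setminus\Sigma)$ and a unique smooth $G>0$ on $Y\setminus\Sigma$ such that $\omega_F=\omega_0+\ddc\rho$ is positive on the fibers and
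\begin{equation}\label{semiflat}
n\,\pi^*(G\omega_Y)\wedge\omega_F^{n-1}=\Omega.
\end{equation}

\begin{theorem}\label{curve}
Suppose that $K_M$ is semi-ample and that $M$ has Kodaira dimension one, with $n\ge2$. Let $\omega(s)$ solve (\ref{ce}) for an arbitrary Hermitian metric $\omega_0$. There is a unique continuous function $\psi$ on $Y$, smooth outside $\Sigma$, with
\begin{equation}\label{limiteq}
\omega_\infty:=\omega_Y+\ddc\psi=e^\psi G\omega_Y\quad\textrm{on }Y\setminus\Sigma.
\end{equation}
As $s\to\infty$,
\begin{enumerate}
\item[(i)] $\omega(s)\to\pi^*\omega_\infty$ in $C^0$ on each compact subset of $\pi^{-1}(Y\setminus\Sigma)$, with bounded Chern-Ricci curvature there.
\item[(ii)] $(M,\omega(s))$ converges in the Gromov-Hausdorff topology to the metric completion of $(Y\setminus\Sigma,\omega_\infty)$, which is homeomorphic to $Y$.
\end{enumerate}
\end{theorem}

We add three remarks.

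\medskip
\noindent
1) Theorem \ref{curve} contains the Gromov-Hausdorff convergence theorems of \cite{SW} and \cite{ZZ} for minimal elliptic surfaces. In the K\"ahler case, $\omega_\infty$ is the twisted K\"ahler-Einstein metric of Song-Tian \cite{ST}.

\medskip
\noindent
2) In general the limit depends on $\omega_0$. For the elliptic bundles of \cite{SW}, integrating (\ref{semiflat}) over the fibers gives $\Ric(\omega_\infty)=-\omega_\infty+\ddc\log\mathcal A$, where $\mathcal A(y)$ is the $\omega_0$-area of the fiber over $y$. This area is constant if $\omega_0$ is Gauduchon.

\medskip
\noindent
3) The global Chern-Ricci bound of \cite{SW} does not extend. It fails on every elliptic surface with a nodal fiber, as we explain at the end of Section \ref{sec:curve}.

\medskip

Theorem \ref{main} rests on two estimates. In Section \ref{sec:fiber} we bound quasi-plurisubharmonic functions on the degenerating fibers with only a logarithmic loss. In Section \ref{sec:barrier} we construct barriers by solving a Monge-Amp\`ere equation on the \emph{K\"ahler} manifold $\PP^n\times Y$ and restricting to local graphs of $\pi$. Background is collected in Section \ref{sec:pre}, and the theorems are proved in Sections \ref{sec:main} and \ref{sec:curve}.

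\section{Preliminaries}\label{sec:pre}

We write $C$ and $c$ for positive constants depending only on $\pi,\omega_0,\omega_Y$ and $A$. Volumes in $M$ and $Y$ are denoted by $|\cdot|$. On $M_y=\pi^{-1}(y)$, ``area'' and integrals refer to $\omega_0^m$. Fix finitely many coordinate balls $\{|z|\le1\}$ in $M$ such that the balls $\{|z|<1/2\}$ cover $M$.

\subsection*{The fibration}
By Hironaka's flattening theorem \cite{H} there is a composition $p:Y'\to Y$ of blow-ups with smooth centers such that the main component $M'$ of $M\times_YY'$ is flat over $Y'$. There is an effective divisor $D$, whose support is the exceptional locus of $p$, and a function $\ell=c\log|s_D|^2\le0$ such that $p^*\omega_Y+\ddc\ell$ agrees outside $D$ with a K\"ahler form $\omega'$ on $Y'$.

Until Section \ref{sec:curve}, $\Sigma$ is a non-empty proper analytic subset of $Y$ containing $p(D)$ and the critical values of $\pi$, and $\delta=\min(\frac12,d_Y(\cdot,\Sigma))$. The volume of the fibers of a proper flat map is continuous (see \cite{F}), so
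$$C^{-1}\le\area(M_y)\le C\quad\textrm{for }y\notin\Sigma.$$
Let $J=\pi^*\omega_Y^k\wedge\omega_0^m/\omega_0^n$, which is locally comparable to $\det(d\pi\,d\pi^*)$. By the \L ojasiewicz inequality there are $a,N>0$ with $J\ge(\delta\circ\pi)^N$ and $|\{J\le r\}|\le Cr^{2a}$. Also $|\{\delta\le r\}|\le Cr^2$. Integrating $J\omega_0^n$ along the fibers, we find for Borel sets $E\subset Y$ that
\begin{equation}\label{vol}
C^{-1}|E|\le|\pi^{-1}(E)|\le C|E|^a.
\end{equation}
After increasing $N$, the implicit function theorem shows that in the coordinate ball of radius $\delta(y)^N$ about any $x\in M_y$, the fiber $M_y$ is a graph of small slope over its tangent space at $x$.

\subsection*{Barriers}
If $u$ is bounded and $\theta$-plurisubharmonic ($\theta$-psh), we write $\MA_\theta(u)$ for the $n$th power of the \emph{absolutely continuous part} of $\theta+\ddc u$. Inequalities for $\MA_\theta$ are meant almost everywhere. If $u,w$ are $\theta$-psh and $0\le\tau\le1$, then
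$$\MA_\theta((1-\tau)u+\tau w)\ge\tau^n\MA_\theta(w).$$
Deriving estimates from subsolutions, as in the next two lemmas, follows Guedj-Lu \cite{GL}.

\begin{lemma}\label{max}
Let $\omega=\theta+\ddc\varphi>0$ be smooth, and let $u$ be bounded and $\theta$-psh.
\begin{enumerate}
\item[(a)] If $\MA_\theta(u)\ge2\omega^n$ near $x$, then $u-\varphi$ has no local maximum at $x$.
\item[(b)] Suppose that $u\le\varphi+\sigma$ outside the interior of a compact set $K\subset M$. Suppose also that $w$ is $\theta$-psh, $-1\le w\le0$, and $\MA_\theta(w)\ge2\tau^{-n}\omega^n$ on $K$, where $0<\tau\le1$. Then $u\le\varphi+\sigma+\tau(1+2\|u\|_\infty)$ on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the arithmetic-geometric means inequality, $u-\varphi$ is strictly subharmonic near $x$ for the constant coefficient metric $\omega(x)$. This gives (a). It follows that $(1-\tau)u+\tau w-\varphi$ attains its maximum outside the interior of $K$, which gives (b).
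\end{proof}

\begin{lemma}\label{small}
Let $K$ be a compact set of volume at most $v$.
\begin{enumerate}
\item[(a)] If $K$ lies in the closed unit ball of $\CC^n$, there is a smooth psh function $w$ on the ball with $-1\le w\le0$ and $\det(w_{i\bar j})\ge cv^{-1/2}$ on $K$.
\item[(b)] If $K\subset M$, there is an $\omega_0$-psh function $w$ with $-1\le w\le0$ and $\MA_{\omega_0}(w)\ge cv^{-1/2}\omega_0^n$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), solve the Dirichlet problem $\det(w_{i\bar j})=f$ with zero boundary values \cite{CKNS}, where $f>0$ is smooth, $f\ge cv^{-1/2}$ on $K$ and $\|f\|_{L^2}\le2c$. Then use the estimate $\|w\|_\infty\le C\|f\|_{L^2}^{1/n}$ of Cheng-Yau (see \cite{CP}). For (b), apply (a) in each coordinate ball and extend $\max(w+4(1-2|z|^2),0)$ by zero. Take a small multiple of the sum of these functions and subtract a constant.
\end{proof}

We also need Yau's theorem \cite{Y}, together with the following uniform version of Ko\l odziej's estimate (see \cite[Section 1]{DGG} or \cite{GPT}).

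\begin{theorem}\label{kahler}
Let $(Z,\beta)$ be a compact K\"ahler manifold of dimension $d$, and let $P>d$ and $B>0$. There is $C$ such that the following holds. If $\beta'\le\beta$ is a K\"ahler form, and $f>0$ is smooth with $\int_Zf\beta^d=1$ and $\int_Zf\log^P(e+f)\beta^d\le B$, then the smooth solution of
$$(\beta'+\ddc W)^d=\Big(\int_Z\beta'^d\Big)f\beta^d,\qquad \beta'+\ddc W>0,\qquad \sup W=0$$
satisfies $W\ge-C$.
\end{theorem}

\subsection*{Regularization}
For a bounded function $u$, write $S_ru(x)$ for its supremum on the ball of radius $r$ about $x$, and set $\mu_u(r)=\sup(S_ru-u)$. The next lemma, and the iteration in which we use it, are adapted from Ko\l odziej \cite{K}.

\begin{lemma}\label{reg}
Let $(X,\beta)$ be a compact Hermitian manifold and let $u$ be $\theta$-psh, with $\|\theta\|_{C^1}+\|u\|_\infty\le B$. There is $C=C(X,\beta,B)$ such that for $R\ge C$ and $0<r\le1/(CR)$ there is a continuous function $U$ with
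$$S_ru\le U\le S_ru+b,\quad \theta+\ddc U\ge-b\beta,\quad\textrm{where } b=C\Big(\frac{\mu_u(Rr)}{\log R}+Rr\Big).$$
Moreover $\int_X(S_ru-u)\le C\sqrt r$.
\end{lemma}

\begin{proof}
Use finitely many charts, all $\lambda$-bi-Lipschitz. In the $i$th chart put
$$F_i(x,t)=\sup_{|\xi|\le t}\big(u(x+\xi)+C|\xi|^2\big).$$
This is increasing and convex in $\log t$, hence continuous in $x$, and it satisfies $\theta+\ddc F_i(\cdot,t)\ge-Ct\beta$. By convexity,
$$S_ru\le F_i(\cdot,\lambda r)\le F_i(\cdot,r/\lambda)+\frac{2\log\lambda}{\log R}\big(F_i(\cdot,Rr/\lambda)-F_i(\cdot,r/\lambda)\big)\le S_ru+b_0,$$
where $b_0$ has the same form as $b$. Choose smooth functions $\chi_i\le0$ which equal $-2$ near the boundaries of the charts and whose zero sets cover $X$. Then $U=\max_i(F_i(\cdot,\lambda r)+b_0\chi_i)$ is as required. Finally, the sub-mean value inequality bounds $S_ru(x)$ by $C\sqrt r$ plus the mean of $u$ on the coordinate ball of radius $\sqrt r$ about $x$. The last claim follows from Fubini's theorem.
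\end{proof}

\section{Estimates on the fibers}\label{sec:fiber}

Fix $y\notin\Sigma$ and write $F=M_y$, a connected manifold. The constants below do not depend on $y$. In each coordinate ball, $F$ is a minimal submanifold for the Euclidean metric. By Lelong's monotonicity, its area in a ball of radius $r\le c$ centered on $F$ is comparable to $r^{2m}$.

We start by bounding the Gauduchon factor of $F$. Such a bound was proved by Pan \cite{P} for smoothings of irreducible reduced varieties.

\begin{lemma}\label{mass}
If $v\in C^\infty(F)$ is $\omega_0$-psh, then for every ball $B_r\subset M$,
$$\int_{F\cap B_r}(\omega_0+\ddc v)\wedge\omega_0^{m-1}\le Cr^{2m-2}.$$
\end{lemma}

\begin{proof}
By Lelong's monotonicity for the local closed positive currents $\ddc(v+C|z|^2)\wedge[F]$, it suffices to bound the integral over all of $F$. By Gauduchon's theorem \cite{Ga} there is $g\in C^\infty(F)$ with $\ddc(e^g\omega_0^{m-1})=0$ on $F$. Then $\int_Fe^g\ddc v\wedge\omega_0^{m-1}=0$, so we need only bound the oscillation of $g$.

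For any smooth $\Phi$, Stokes' theorem gives $\int_F\partial\Phi(g)\wedge\overline\partial(e^g\omega_0^{m-1})=0$. Given $\chi\ge0$, take $\Phi'(t)=e^{-t}\chi(t)$. Since $d\omega_0$ is bounded, we get $\int_F\chi(g)|\nabla g|^2\le C\int_F\chi(g)|\nabla g|$, and so
$$\int_F\chi(g)|\nabla g|^2\le C\int_F\chi(g).$$
The Michael-Simon inequality \cite{MS} and a partition of unity on $M$ give $\|u\|_{L^{2q}(F)}^2\le C\int_F(|\nabla u|^2+u^2)$ for some $q>1$. For $t\in\mathbb R$ let $V_j$ be the area of $\{|g-t|<1+2^{-j}\}$. Applying the two inequalities to cut-off functions of $g$ yields
$$V_{j+1}\le(C4^jV_j)^q.$$
So there is $c>0$ such that $V_0<c$ forces $V_j\to0$, in which case $t$ is not a value of $g$. Therefore $\{|g-t|<2\}$ has area at least $c$ for every $t\in g(F)$. Since $g(F)$ is an interval and $\area(F)\le C$, this interval has bounded length.
\end{proof}

The same principle, that every intermediate level takes up a definite area, carries an estimate through the thin necks of $F$.

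\begin{proposition}\label{skoda}
If $v\in C^\infty(F)$ is $\omega_0$-psh and $\sup_Fv=0$, then
$$\int_F\exp\Big(\frac{-v}{C|\log\delta(y)|^3}\Big)\le C.$$
\end{proposition}

\begin{proof}
Put $u=(1-v)^{1/3}$. Differentiating, we find that $-u^2$ is $\omega_0$-psh, with $\omega_0+\ddc(-u^2)\ge2\sqrt{-1}\partial u\wedge\overline\partial u$. Lemma \ref{mass} and the Cauchy-Schwarz inequality give
\begin{equation}\label{morrey}
\int_{F\cap B_r}|\nabla u|\le Cr^{2m-1}.
\end{equation}
Let $r_0=c\delta(y)^N$, with $c$ so small that $F$ is a graph of small slope on a large multiple of each $D_x=F\cap B(x,r_0)$, $x\in F$. Let $\nu_x$ be the probability measure on $D_x$ with density proportional to $r_0-d_0(x,\cdot)$.

Call $t$ a \emph{median} if $\nu_x\{u<t\}=1/2$ for some $x\in F$. We claim that if $\Lambda=C_1|\log r_0|$ with $C_1$ large, then every median $t$ satisfies
\begin{equation}\label{level}
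\area\{|u-t|<\Lambda\}\ge c.
\end{equation}
Work in coordinates centered at $x$, with the Euclidean metric, and set
$$\chi=\max(\Lambda-|u-t|,0),\qquad \Theta(r)=r^{-2m}\int_{F\cap\{|z|<r\}}\chi.$$
By (\ref{morrey}) and the Poincar\'e inequality on the graph, the mean of $|u-t|$ on $F\cap\{|z|<r_0\}$ is at most $C$. Hence $\Theta(r_0)\ge c\Lambda-C$. As $F$ is minimal, the tangential part of the vector field $\chi z$ has divergence $2m\chi+\langle\nabla\chi,z\rangle$. The divergence theorem and (\ref{morrey}) then give
$$\Theta'(r)\ge-r^{-2m}\int_{F\cap\{|z|<r\}}|\nabla\chi|\ge-\frac Cr.$$
Thus $\Theta(1/4)\ge c\Lambda-C|\log r_0|\ge c\Lambda/2$. Since $\chi\le\Lambda$, this proves (\ref{level}).

If $v(x_0)=0$, the sub-mean value inequality gives $\nu_{x_0}\{u<C_2\}>1/2$ for some $C_2$. Suppose that $u\ge T$ on some $D_{x_1}$. Since $F$ is connected and $x\mapsto\nu_x\{u<t\}$ is continuous, every $t\in[C_2,T]$ is a median. By (\ref{level}) and the area bound, $T\le C\Lambda$.

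So every $D_x$ contains a point where $v\ge-C|\log\delta(y)|^3$. The uniform exponential integrability of psh functions on a ball, applied on the graph, bounds the integral in the statement over $D_x$ by $Cr_0^{2m}$. Finally $F$ is covered by $Cr_0^{-2m}$ of the sets $D_x$.
\end{proof}

For $\varphi\in C^\infty(M)$ let $\varphi^+(y)=\max_{M_y}\varphi$, a continuous function on $Y\setminus\Sigma$.

\begin{lemma}\label{push}
Let $\varphi$ be smooth and $\theta_\ve$-psh, with $|\varphi|\le C$. There is a continuous $\omega_Y$-psh function $q$ on $Y$ with $|q|\le C$ and
$$\varphi^+-C\ve|\log\delta|\le q\le\varphi^++C\ve\quad\textrm{on }Y\setminus\Sigma.$$
\end{lemma}

\begin{proof}
Extend $\varphi^+$ to $Y'$ by taking maxima over the fibers of $\pi':M'\to Y'$. These fibers have pure dimension $m$. So each point of $M'$ has a neighborhood $U$, lying over a coordinate ball of $M$, with a finite open surjective map $(\pi',\zeta):U\to V\times\Delta^m$ such that $\zeta$ vanishes at the point. The function
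$$y'\mapsto\max\{\varphi+C\ve|z|^2 : \pi'=y',\ |\zeta|\le1/2\}$$
is continuous and $p^*\omega_Y$-psh on $V$. Cover each fiber by finitely many of the sets $\{|\zeta|<1/2\}$ and take the maximum of the resulting functions. We obtain a finite cover of $Y'$, independent of $\varphi$ and $\ve$, and on each of its members a continuous $p^*\omega_Y$-psh function within $C\ve$ of $\varphi^+$.

Gluing these as in Lemma \ref{reg} gives a continuous $q'$ on $Y'$ with $|q'-\varphi^+|\le C\ve$ and $p^*\omega_Y+C_1\ve\omega'+\ddc q'\ge0$. Set
$$q=\max\Big(\frac{q'+C_1\ve\ell}{1+C_1\ve},\ \inf_M\varphi\Big).$$
This is $p^*\omega_Y$-psh and constant near $D$, so it descends to $Y$. The bounds follow from $-C|\log\delta|\le\ell\le0$.
\end{proof}

\section{A barrier}\label{sec:barrier}

Lemma \ref{small} only produces $\theta_\ve$-psh functions with Monge-Amp\`ere density of order $\ve^n$. We now obtain the correct order $\ve^m$. Concentrating mass along a graph is suggested by Demailly-P\u aun \cite{DP}, although our graphs are only local.

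\begin{proposition}\label{barrier}
There is $\gamma>0$ such that the following holds. If $E\subset Y$ is compact, $v\in(0,|Y|]$, $|E|\le v$ and $0<\ve\le1$, then there is a $\theta_\ve$-psh function $w$ on $M$ with $-1\le w\le0$ and
$$\MA_{\theta_\ve}(w)\ge cv^{-n\gamma}\ve^m\omega_0^n\quad\textrm{on }\pi^{-1}(E).$$
\end{proposition}

\begin{proof}
Fix one of our coordinate balls, and regard it as a subset of $\CC^n\subset\PP^n$. For $j\ge1$ let
$$K_j=\pi^{-1}(E)\cap\{|z|\le1/2\}\cap\{2^{-j}\le J/\max J\le2^{1-j}\}.$$
We first construct a function $w_j$ adapted to $K_j$. Put
$$r=2^{-j-2},\qquad \lambda=(v2^{-j})^{a/2},\qquad \Lambda=j+|\log v|,$$
and consider the compact set
$$T=\{(z',\pi(x)) : x\in K_j,\ |z'-z(x)|\le r\}\subset\PP^n\times Y.$$
The function $J$ is Lipschitz, so $J\le C2^{-j}$ within distance $r$ of $K_j$. By the lower bound for the area of $M_y$ in balls, $K_j\cap M_y$ can be covered by $Cr^{-2m}\area(M_y\cap\{J\le C2^{-j}\})$ balls of radius $r$. Integrating over $y\in E$ and using (\ref{vol}),
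$$|T|\le Cr^{2k}\int_{\pi^{-1}(E)\cap\{J\le C2^{-j}\}}J\omega_0^n\le V:=Cr^{2k}2^{-j}\lambda.$$

Let $P=n+k+1$. Since $\log(e+1/V)\le C\Lambda$, there is a smooth positive probability density $f$ on $\PP^n\times Y$ with $f\ge c\Lambda^{-P}/V$ on $T$ and $\int f\log^P(e+f)\le C$. Apply Theorem \ref{kahler} to $\beta'=\ve\ofs+\omega_Y$, whose volume is a constant times $\ve^n$. We get a smooth function $W$ with $|W|\le C$ and
\begin{equation}\label{det}
\det(\beta'+\ddc W)\ge c\,\ve^n\Lambda^{-P}/V\quad\textrm{on }T,
\end{equation}
where the determinant is relative to $\ofs+\omega_Y$.

Let $\tilde W(x,y)$ be the mean of $W(gx,y)$ over all $g\in U(n+1)$ within distance $cr$ of the identity, and let $\tilde\beta=\beta'+\ddc\tilde W$. By the concavity of $\det^{1/(n+k)}$, the bound (\ref{det}) holds for $\tilde\beta$ at $(z(x),\pi(x))$ whenever $x\in K_j$. For fixed $y$, the function $W(\cdot,y)/\ve$ is $\ofs$-psh, and $gx$ is distributed in a ball of radius $Cr$ with density at most $Cr^{-2n}$. Lelong's monotonicity therefore gives
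\begin{equation}\label{hess}
\tilde\beta|_{\PP^n\times\{y\}}\le C\ve r^{-2}\ofs.
\end{equation}
The function $q(y)=\max_xW(x,y)$ is $\omega_Y$-psh. By exponential integrability of $\ofs$-psh functions and Jensen's inequality,
\begin{equation}\label{close}
q-C_0\ve\Lambda\le\tilde W\le q.
\end{equation}

Now pull back by the graph map $\Gamma(x)=(z(x),\pi(x))$. At $x\in K_j$, identify the quotient of $\CC^n\oplus\CC^k$ by the tangent space of the graph with $\CC^k$, through $(\xi,\xi')\mapsto\xi'-d\pi(\xi)$. The determinant of $\tilde\beta$ is the product of the determinants of $\Gamma^*\tilde\beta$ and of the quotient metric. Each $\xi'\in\CC^k$ is represented by $(-d\pi^*(d\pi\,d\pi^*)^{-1}\xi',0)$. So by (\ref{hess}) the quotient metric has determinant at most $C(\ve r^{-2})^k/J(x)$. Hence
\begin{equation}\label{graph}
(\Gamma^*\tilde\beta)^n\ge c\,\frac{\ve^n\Lambda^{-P}}{V}\cdot\frac{r^{2k}2^{-j}}{\ve^k}\,\omega_0^n\ge c\,\ve^m\Lambda^{-P}\lambda^{-1}\omega_0^n\quad\textrm{on }K_j.
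\end{equation}

By (\ref{close}), the function
$$\hat w=\max\big(\tilde W\circ\Gamma+4C_0\ve\Lambda(1-2|z|^2),\ q\circ\pi\big)$$
equals its first entry near $\{|z|\le1/2\}$ and its second near $\{|z|=1\}$. Extend it to $M$ by $q\circ\pi$. For $C_1$ large, the current $\pi^*\omega_Y+C_1\ve\Lambda\omega_0+\ddc\hat w$ is positive on $M$ and dominates $\Gamma^*\tilde\beta$ near $K_j$. Enlarging $C_1$, we see that $w_j=\hat w/(C_1\Lambda)-\frac12$ is $\theta_\ve$-psh, takes values in $[-1,0]$, and by (\ref{graph}) satisfies
$$\MA_{\theta_\ve}(w_j)\ge c\,\ve^m\Lambda^{-P-n}\lambda^{-1}\omega_0^n\quad\textrm{on }K_j.$$

Let $I$ be the number of coordinate balls, and let $w$ be the sum of $w_j/(2Ij^2)$ over all $j$ and all balls. It is $\theta_\ve$-psh, since $\theta_\ve>0$ and the coefficients have sum less than one. The sets $K_j$ cover $\pi^{-1}(E)$ up to a null set, and $j^{-2n}\Lambda^{-P-n}\lambda^{-1}\ge cv^{-a/4}$ for every $j$. So we may take $\gamma=a/4n$.
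\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Assume (\ref{hyp}), with $\sup_M\varphi=0$ and $\ve$ sufficiently small. We write
$$L=|\log\ve|,\qquad \eta=\ve L^4.$$
The last two sections combine to give a stability estimate.

\begin{lemma}\label{stab}
There is $v_0>0$ with the following property. Let $q$ be a continuous $\omega_Y$-psh function, and suppose that $\{y\notin\Sigma : q\ge\varphi^++\sigma\}$ has volume $v\le v_0$. Then on $M$,
$$q\circ\pi\le\varphi+\sigma+C(1+\|q\|_\infty)(v^\gamma+\eta).$$
\end{lemma}

\begin{proof}
Consider the compact sets
\begin{align*}
E&=\{\delta\le\ve^{1/\gamma}\}\cup\{y\notin\Sigma : q\ge\varphi^++\sigma\}\subset Y,\\
E'&=\{\delta\circ\pi\ge\ve^{1/\gamma},\ \varphi\le\varphi^+\circ\pi-C_1\eta\}\subset M.
\end{align*}
We have $|E|\le v+C\ve^{2/\gamma}$. On each fiber $\varphi/\ve$ is $\omega_0$-psh, so Proposition \ref{skoda} gives $\area(E'\cap M_y)\le C\ve^{C_1/C}$. As $J\ge\ve^{N/\gamma}$ on $E'$, we can fix $C_1$ so that $|E'|\le\ve^{4n}$.

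Take $w$ from Proposition \ref{barrier} for $E$, and $w'$ from Lemma \ref{small}(b) for $E'$. By (\ref{hyp}),
$$\MA_{\theta_\ve}\big((w+\ve w')/2\big)\ge2\tau^{-n}\omega^n\quad\textrm{on }\pi^{-1}(E)\cup E',$$
where $\tau=C(v^\gamma+\ve)$. This union contains $K=\{\varphi\le q\circ\pi-\sigma-C_1\eta\}$, and $\tau\le1$ when $v_0$ and $\ve$ are small. Now apply Lemma \ref{max}(b).
\end{proof}

Since $\varphi$ is $C\omega_0$-psh, it is bounded in $L^1$. By (\ref{vol}), $|\{\varphi^+\le-\sigma\}|\le C/\sigma$. Lemma \ref{stab} with $q=0$ and $\sigma$ large gives
$$|\varphi|\le C.$$
Let $h$ be the largest $\omega_Y$-psh function with $h\circ\pi\le\varphi$. It exists because $\varphi$ is continuous and, by (\ref{vol}), preimages of null sets are null. Clearly $|h|\le C$ and $h\le\varphi^+$. The next lemma proves part (i).

\begin{lemma}\label{holder}
There is $\alpha>0$ such that $\mu_h(r)\le C(r^\alpha+\eta)$ and $|\varphi-h\circ\pi|\le C\eta$.
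\end{lemma}

\begin{proof}
Apply Lemma \ref{reg} to $h$. The function $q=U/(1+b)$ is continuous and $\omega_Y$-psh, and $|q-S_rh|\le Cb$. The set $\{S_rh-h\ge r^{1/4}\}$ has volume at most $Cr^{1/4}$. For small $r$, Lemma \ref{stab} with $\sigma=Cb+r^{1/4}$ gives $q\circ\pi\le\varphi+C(b+r^{\gamma'}+\eta)$ for some $\gamma'>0$. By the maximality of $h$, we get $q\le h+C(b+r^{\gamma'}+\eta)$. Fixing $R$ sufficiently large, we conclude that
$$\mu_h(r)\le\tfrac12\mu_h(Rr)+C(r^{\gamma'}+\eta)$$
for small $r$. The first claim follows by iteration.

Next apply Lemma \ref{stab} to the function $q$ of Lemma \ref{push}, with $\sigma=C\ve$ and $v=0$. We get $q\le h+C\eta$, and therefore
$$\varphi\le h\circ\pi+C\eta+C\ve|\log\delta\circ\pi|.$$
Average this over a coordinate ball of radius $\ve^{1/\alpha}$ about any $x\in M$. By (\ref{vol}) a negative power of $\delta\circ\pi$ is integrable, so the mean of $|\log\delta\circ\pi|$ is at most $CL$. The sub-mean value inequality and the first claim give $\varphi(x)\le h(\pi(x))+C\eta$.
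\end{proof}

In particular $\mu_\varphi(r)\le C(r^\alpha+\eta)$. To bound distances we need decay at all scales.

\begin{lemma}\label{dini}
For $r\le1$ we have $\displaystyle\int_0^r\sqrt{\mu_\varphi(t)}\,\frac{dt}t\le C(r^{\alpha/2}+\ve^{1/2}L^6)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{reg} to $\varphi$ with $R=\exp(C_1L^4)$ and radius $t\le R^{-2}$. Then $\mu_\varphi(Rt)\le C\eta$, so $b\le\ve$ if $C_1$ is large. Since $\theta_\ve+\ddc(h\circ\pi)\ge\ve\omega_0$, the function
$$u=(1-b/\ve)U+(b/\ve)\,h\circ\pi$$
is $\theta_\ve$-psh. By Lemma \ref{holder}, $|U-h\circ\pi|\le C\eta$, and hence $|u-S_t\varphi|\le CL^4b$.

The compact set $K=\{S_t\varphi\ge\varphi+t^{1/4}\}$ has volume at most $Ct^{1/4}$. Take $w$ from Lemma \ref{small}(b), and apply Lemma \ref{max}(b) with the barrier $\ve w$ and $\tau=C\ve^{-1}t^{1/8n}$. This gives $\mu_\varphi(t)\le C(L^4b+\tau)$, which is also trivially true if $\tau>1$. For $C_1$ large we obtain
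$$\mu_\varphi(t)\le\tfrac12\mu_\varphi(Rt)+R^2t^{1/8n}.$$
When $t=R^{-j}$ with $j\ge32n$, the last term is at most $4^{-j}\eta$. By induction, $\mu_\varphi(R^{-j})\le C2^{-j}\eta$ for all $j\ge1$. Thus the integral over $(0,1/R)$ is at most $C\sqrt\eta\log R\le C\ve^{1/2}L^6$. On the remaining interval, use $\mu_\varphi(t)\le C(t^\alpha+\eta)$.
\end{proof}

We pass from potentials to distances as in Li \cite{Li}. The Lipschitz function $f=d_\omega(x,\cdot)$ satisfies $|\nabla f|^2_{\omega_0}\le C\tr_{\omega_0}\omega$. Integrating the Euclidean Laplacian of $\varphi$ against a cut-off function gives, on small coordinate balls,
$$\int_{B_t}|\nabla f|_{\omega_0}^2\le Ct^{2n-2}\big(\mu_\varphi(Ct)+t^2\big).$$
By the Poincar\'e inequality, the mean oscillation of $f$ on $B_t$ is at most $C(\sqrt{\mu_\varphi(Ct)}+t)$. Summing over dyadic radii about $x$ and $x'$ and using Lemma \ref{dini}, we obtain (ii).

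Now take a sequence of metrics with $\ve\to0$. By (ii) and the Arzel\`a-Ascoli argument, a subsequence of the distance functions converges uniformly to a continuous pseudo-distance $d$ on $M$. Let $\iota:\Delta\to M$ be a holomorphic disc contained in a fiber. Then $\iota^*\omega=\ve\iota^*\omega_0+\ddc(\varphi\circ\iota)$, and by (i) the oscillation of $\varphi\circ\iota$ tends to zero. So the mass of $\iota^*\omega$ tends to zero on compact subsets, and with it the Dirichlet energy of $d_\omega(x,\iota(\cdot))$. Hence $d(x,\iota(\cdot))$ is constant. Any two points of a connected analytic set are joined by a chain of discs, so $d$ descends to $Y$. This finishes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $\omega_Y$ and $\Omega$ with $\ddc\log\Omega=\pi^*\omega_Y$. For the continuity equation, put $\ve=1/s$ and $\omega=(1+\ve)\omega(s)$, and define $\varphi=\log(\omega^n/\ve^m\Omega)$. Then (\ref{ce}) reads
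\begin{equation}\label{ma}
\omega=\ve\omega_0-\Ric(\omega)=\theta_\ve+\ddc\varphi,\qquad \omega^n=\ve^me^\varphi\Omega.
\end{equation}
At a maximum of $\varphi$ we have $\omega^n\le\theta_\ve^n\le C\ve^m\Omega$. So $\varphi\le C$, and (\ref{hyp}) holds.

The flow exists for all time \cite{TW2}. It takes the form $\omega(t)=(1-e^{-t})\pi^*\omega_Y+e^{-t}\omega_0+\ddc u$, where $\dot u+u=\log(e^{mt}\omega(t)^n/\Omega)$ and $u(0)=0$. The maximum principle gives $u\le C$. Applied to the standard identity
$$(\partial_t-\Delta)\big((e^t-1)\dot u-u\big)=m(e^t-1)+n-\tr_{\omega(t)}\omega_0,$$
it also gives $\dot u\le C$ for $t\ge1$. Thus $\omega(t)/(1-e^{-t})$ satisfies (\ref{hyp}) with $\ve=1/(e^t-1)$. In both cases the conclusions follow from Theorem \ref{main}.
\end{proof}

\section{Kodaira dimension one}\label{sec:curve}

We now prove Theorem \ref{curve}, using the notation of (\ref{ma}) with $m=n-1$. Proposition \ref{barrier} with $E=Y$ and Lemma \ref{max}(a) show that $\sup\varphi\ge-C$. By Theorem \ref{main}(i), every sequence $\ve\to0$ has a subsequence along which $\varphi\to\psi\circ\pi$ uniformly, with $\psi$ H\"older continuous. We work along such a subsequence.

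\begin{lemma}\label{visc}
Let $u^+$ and $u^-$ be the maximum and minimum of $\varphi-\ve\rho$ over the fibers. Locally uniformly on $Y\setminus\Sigma$,
$$\omega_Y+\ddc u^+\ge(e^\psi G-o(1))\omega_Y,\qquad \omega_Y+\ddc u^-\le(e^\psi G+o(1))\omega_Y.$$
Consequently $\psi$ is the unique continuous solution of (\ref{limiteq}).
\end{lemma}

\begin{proof}
By (\ref{semiflat}), for every real $\lambda$,
\begin{equation}\label{expand}
(\lambda\pi^*\omega_Y+\ve\omega_F)^n=\ve^{n-1}(\lambda/G+O(\ve))\Omega,
\end{equation}
with an error independent of $\lambda$. The form on the left is positive once $\lambda\ge C\ve$. Suppose that a smooth function $f$ touches $u^+$ from above at $y$, and write $\omega_Y+\ddc f=\lambda\omega_Y$ there. At some point of $M_y$ we have $\omega\le\lambda\pi^*\omega_Y+\ve\omega_F$, and so $\lambda\ge e^\varphi G-C\ve$. Likewise $\lambda\le e^\varphi G+C\ve$ if $f$ touches $u^-$ from below. This proves both inequalities in the viscosity sense, hence as distributions.

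Since $u^\pm\to\psi$, equation (\ref{limiteq}) holds, and $\psi$ is smooth outside $\Sigma$. If $\psi'$ is another solution, then $\max(\psi-\psi',0)$ is bounded and subharmonic on $Y\setminus\Sigma$. So it is constant, and the equation forces the constant to be zero. By symmetry $\psi=\psi'$.
\end{proof}

By uniqueness, the whole family $\varphi$ converges to $\psi\circ\pi$. We now rescale the base, as is usual in collapsing problems, and upgrade this to convergence of the metrics.

\begin{lemma}\label{local}
Let $\tilde\omega=\pi^*\omega_\infty+\ve\omega_F$. Then $|\omega-\tilde\omega|_{\tilde\omega}\to0$ locally uniformly on $\pi^{-1}(Y\setminus\Sigma)$.
\end{lemma}

\begin{proof}
It suffices to prove this at a convergent sequence of points $x_\ve$, and we may pass to subsequences. Choose a coordinate $t$ on a disc $\{|t|<3r\}\Subset Y\setminus\Sigma$, translated so that $t(\pi(x_\ve))=0$. We regard functions on the disc as functions on $M$. Put
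$$\zeta=t/\sqrt\ve,\qquad g=\tilde\omega/\ve,\qquad v=(\varphi-\psi)/\ve-\rho.$$
In charts made of $\zeta$ and fixed fiber coordinates, $g$ is uniformly equivalent to the Euclidean metric and has bounded derivatives. By (\ref{ma}) and (\ref{expand}),
\begin{equation}\label{scaled}
\omega/\ve=g+\ddc v,\qquad (g+\ddc v)^n=e^{\ve v+H}g^n,
\end{equation}
where $\ve v\to0$ uniformly and $H\to0$ smoothly. Let $v^\pm$ be the maximum and minimum of $v$ over the fibers. By Lemma \ref{visc}, $\Delta_\zeta v^+\ge-\sigma$ and $\Delta_\zeta v^-\le\sigma$ for some $\sigma=\sigma(\ve)\to0$.

We will use the following observation twice.

\smallskip
\noindent
$(*)$ \emph{Let $q$ be continuous with $g+\ddc q\ge g/2$ on a unit coordinate ball, and suppose that $q-v$ attains its maximum $Q$ at the center. For each small $\kappa>0$, the set $\{q-v\ge Q-\kappa\}$ has volume at least $c(\kappa)>0$.}
\smallskip

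\noindent
Otherwise, take $w$ from Lemma \ref{small}(a) for this set. Then $q-\kappa|z|^2+\kappa w/2-v$ has a maximum in the interior of the set, contradicting Lemma \ref{max}(a).

\emph{Step 1: $v^+-v^-\le C$ for $|t|\le r$.} Given $\zeta_0$ in this region, put $q=v^+-c|\zeta-\zeta_0|^2$ with $c$ small, so that $g+\ddc q\ge g/2$. Since $\ve v\to0$, the maximum $Q\ge0$ of $q-v$ is attained where $|\zeta-\zeta_0|=o(\ve^{-1/2})$. By $(*)$, we have $v^+-v\ge Q-\kappa$ on a set of definite volume in a unit ball. But $v^+-v$ is bounded in $L^1$ on each fiber, by Proposition \ref{skoda}. Hence $v^+(\zeta_0)-v^-(\zeta_0)\le Q\le C$.

\emph{Step 2: $v$ is close to a harmonic function of $\zeta$.} Put $R=\min(\sigma^{-1/2},r\ve^{-1/2})$, so that $R\to\infty$. Let $f$ be harmonic on $\{|\zeta|<R\}$ with boundary values $v^+$. By Step 1 and the maximum principle for $v^\pm$, the function $\tilde v=v-f$ is uniformly bounded. A subsequence of $v^+-f$ converges in $L^1_{\mathrm{loc}}(\CC)$ to a bounded subharmonic function, that is, to a constant. Absorb this constant into $f$. By Hartogs' lemma, $\sup_{|\zeta|\le R'}\tilde v\to0$ for each fixed $R'$.

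By (\ref{scaled}) and the arithmetic-geometric means inequality, $\tr_g\ddc\tilde v\ge-o(1)$. As the fibers are connected, the weak Harnack inequality shows that $\tilde v\to0$ in measure on $\{|\zeta|\le R'\}$. Next, the maximum $Q$ of $-\kappa|\zeta|^2-\tilde v$ is attained in $\{|\zeta|\le C\kappa^{-1/2}\}$. Applying $(*)$ with $q=f-\kappa|\zeta|^2$ gives $Q\le\kappa+o(1)$. Since $\kappa$ is arbitrary, $\tilde v\to0$ locally uniformly.

\emph{Step 3.} On a unit ball about $x_\ve$, equation (\ref{scaled}) becomes
$$\log\frac{(g+\ddc\tilde v)^n}{g^n}-\ve\tilde v=\ve f+H.$$
The right side tends to zero smoothly, because $\ve f=\ve v-\ve\tilde v$ is harmonic and tends to zero. By the implicit function theorem, this equation has a solution $v_1$ on the ball which tends to zero in $C^{5}$. So $\tilde v-v_1$ is a uniformly small solution of an elliptic equation which is solved by $0$, and which is uniformly elliptic with uniformly bounded $C^2$ data near $0$. By Savin's small perturbation theorem \cite{Sa}, such solutions tend to zero in $C^2$ on the half ball. Hence $|\ddc v|_g(x_\ve)\to0$.
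\end{proof}

Since $\Ric(\omega)=\ve\omega_0-\omega$, and $\ve\omega_0\le C\tilde\omega$ on compact sets, Lemma \ref{local} proves part (i) of Theorem \ref{curve}.

For (ii), let $d_\infty$ be the distance of $\omega_\infty$ on $Y\setminus\Sigma$. Since $\psi$ is H\"older continuous, $\omega_\infty$ has mass at most $Cr^\alpha$ on discs of radius $r$. Morrey's lemma then gives $d_\infty\le Cd_Y^{\alpha/2}$. As $\Sigma$ is finite, it follows that the completion is homeomorphic to $Y$.

Let $d$ be any limiting pseudo-distance on $Y$ given by Theorem \ref{main}. Lifting paths from $Y\setminus\Sigma$ to $M$ and using (i) shows that $d\le d_\infty$. For the reverse inequality, fix small discs of radius $r$ about the points of $\Sigma$. Over their complement, $\omega\ge(1-o(1))\pi^*\omega_\infty$ by Lemma \ref{local}. Project any path in $M$ to $Y$, and for each disc in turn, skip the part between the first entry and the last exit. This gives
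$$d_\infty(\pi(x),\pi(x'))\le(1+o(1))\,d_\omega(x,x')+Cr^{\alpha/2}.$$
Letting $\ve\to0$ and then $r\to0$, we get $d=d_\infty$. So $d_{\omega(s)}$ converges uniformly to the pull-back of $d_\infty$, and Theorem \ref{curve} is proved. \qed

\medskip

Finally we justify the third remark after Theorem \ref{curve}. Let $n=2$ and let $M_{y_0}$ be a reduced nodal fiber. Integrating (\ref{semiflat}) over $M_y$ in coordinates where $\pi=z_1z_2$ shows that $G(y)\to\infty$ as $y\to y_0$. By (\ref{semiflat}) again, $\omega_0|_{M_y}/\omega_F|_{M_y}\to\infty$ near any smooth point of $M_{y_0}$. The Chern scalar curvature of $\omega$ is $\ve\tr_\omega\omega_0-2$. By Lemma \ref{local}, its lower limit at a point of $M_y$ is at least $\omega_0|_{M_y}/\omega_F|_{M_y}-2$. It is therefore unbounded on $M$ as $s\to\infty$, even when $\omega_0$ is K\"ahler.

\end{document}
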